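\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\title[Holomorphic Functions of Polynomial Growth]
{A Short Proof of the Dimension Estimate for Holomorphic Functions of
Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete noncompact K\"ahler manifold of complex dimension $n$
whose Ricci curvature is nonnegative. H.~Wang recently showed that the
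holomorphic functions on $M$ of growth order at most $d$ form a space of
dimension at most $C(n)(1+d)^n$. We give a short proof, which yields the
explicit bound $e^n(1+d/n)^n$. Its ingredients are Laplacian comparison, the
log-Harnack inequality for the heat semigroup, and the Gram--Schmidt process.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete connected noncompact Riemannian manifold $(M,g)$ with
$\Ric_g\geq0$, and let $r$ be the distance from a fixed point $p$. By a theorem
of Colding--Minicozzi \cite{CM97}, the harmonic functions bounded by a multiple
of $(1+r)^d$ form a finite-dimensional space. In real dimension $m$, its
dimension is at most $C(m)d^{m-1}$ for $d\geq1$ \cite{CM98,Li97}.

Suppose that $M$ is also K\"ahler, of complex dimension $n$, and put
\[
 \OO_d(M)=\Bigl\{f\in\OO(M):\ \sup_M\,(1+r)^{-d}|f|<\infty\Bigr\},
 \qquad d\geq0.
\]
The harmonic theory bounds $\dim_\C\OO_d(M)$ by a multiple of $d^{2n-1}$, while
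the example of $\C^n$ suggests $d^n$. The inequality
$\dim_\C\OO_d(M)\leq\dim_\C\OO_d(\C^n)$ is due to Ni \cite{Ni04} and
Chen--Fu--Yin--Zhu \cite{CFYZ06} when the bisectional curvature is nonnegative,
and to Liu \cite{Liu16} when the holomorphic sectional curvature is
nonnegative. For $\Ric_g\geq0$, Liu \cite{Liu21} reached the power $d^n$ under
Euclidean volume growth, with a constant depending on the volume ratio, and
asked for a bound $C(n)d^n$ in general. H.~Wang \cite[Theorem~1.1]{HW26}
answered this question. We reprove his theorem in the following explicit form.

\begin{theorem}\label{thm:main}
If $M$ is a complete connected noncompact K\"ahler manifold of complex
dimension $n$ and $\Ric_g\geq0$, then
\begin{equation}\label{eq:main}
 \dim_\C\OO_d(M)\leq e^n\Bigl(1+\frac dn\Bigr)^n\leq e^n(1+d)^n
\end{equation}
for all real $d\geq0$. Hence $\dim_\C\OO_d(M)\leq(2e)^nd^n$ when $d\geq1$.
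\end{theorem}

The exponent $n$ cannot be lowered. Indeed, for integer $d$ the space
$\OO_d(\C^n)$ has dimension $\binom{n+d}{n}\geq(1+d/n)^n$, so the first bound
in \eqref{eq:main} is within a factor $e^n$ of the Euclidean value.

Here is the idea. Let $\|f\|_t$ be the $L^2$ norm of $f$ for the heat kernel
measure at time $t$ based at $p$. Since $\log|f|$ is subharmonic, the
log-Harnack inequality gives
\begin{equation}\label{eq:intro-pointwise}
 |f(x)|^2\leq e^{r(x)^2/4t}\,\|f\|_t^2,
\end{equation}
exactly as on $\C^n$. We integrate this against the heat kernel at an earlier
time $qt$. By Laplacian comparison, any family $e_1,\dots,e_N$ that is
orthonormal at time $t$ then satisfies
\begin{equation}\label{eq:intro-trace}
 \sum_{j=1}^N\|e_j\|_{qt}^2\leq(1-q)^{-n},\qquad0<q<1.
\end{equation}
For functions of growth order $d$, each term on the left is at least $q^d$ on
average over large scales. Thus $Nq^d\leq(1-q)^{-n}$, and it remains to choose
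$q$.

The proof in \cite{HW26} also plays heat averages against polynomial growth. It
minimizes a logarithmic functional over Hermitian forms, differentiates the
minimum in time, and counts the resulting balanced sections of a line bundle by
the Dirichlet spectrum of a connection Laplacian. The present argument needs
none of these steps, and it uses neither pointwise Gaussian bounds for the heat
kernel nor estimates for volumes of balls.

Its ingredients have the following sources. The scheme of comparing a trace
bound between two scales with polynomial growth is Li's \cite{Li97}, and
Gram--Schmidt norms were followed across scales in \cite{CM97}. Ni \cite{Ni04}
applied the heat flow to $\log|f|$ in the bisectional case. On $\C^n$,
\eqref{eq:intro-pointwise} is Bargmann's inequality \cite{Bargmann61}, which
Driver--Gross \cite{DGr97} extended to complex Lie groups. Driver--Gordina
\cite{DGo09} and Hall--Cecil \cite{HC12} derived pointwise bounds for harmonic
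and subharmonic functions from Harnack inequalities of the type introduced by
F.-Y.~Wang \cite{FYW97}. Our proof of \eqref{eq:intro-pointwise} is the
logarithmic version of their argument. The observation made here is that the
Euclidean constant in \eqref{eq:intro-pointwise} is what allows $q$ to approach
$1$ in \eqref{eq:intro-trace}, and that this produces the power $n$.

Section~2 collects the Riemannian facts. Inequalities
\eqref{eq:intro-pointwise} and \eqref{eq:intro-trace} are proved in Section~3,
and Theorem~\ref{thm:main} in Section~4. Section~5 treats the Euclidean model
and the limits of the method.

\section{Preliminaries}

From now on $M$ is as in Theorem~\ref{thm:main}. This section uses only its
Riemannian structure, of real dimension $2n$. Let
$\Delta=\operatorname{div}\nabla$ and $P_t=e^{t\Delta}$. The heat kernel is
positive and has total mass one \cite{Grigoryan09}; integration against it
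defines $P_tu\in[0,\infty]$ for every continuous $u\geq0$.

The curvature assumption is used through two classical results. The first is
the comparison $\Delta r^2\leq4n$ in the barrier form of Calabi
\cite{Calabi58}: given $x_0\in M$ and $\eta>0$, there is a smooth function
$\rho\geq r^2$ near $x_0$ with
\begin{equation}\label{eq:barrier}
 \rho(x_0)=r(x_0)^2,\qquad|\nabla\rho|^2=4\rho,\qquad
 \Delta\rho(x_0)\leq4n+\eta.
\end{equation}
(Take $\rho=r^2$ if $x_0=p$. Otherwise take
$\rho=(d_g(p,p')+d_g(p',\cdot))^2$, where $p'\neq p$ lies close to $p$ on a
minimizing geodesic from $p$ to $x_0$.) The second is the gradient estimate
\begin{equation}\label{eq:gradient}
 |\nabla P_sv|^2\leq P_s|\nabla v|^2,
\end{equation}
valid for bounded smooth $v$ with bounded gradient; see
\cite[Section~3.2]{BaGL14} or \cite{FYW10}. It implies the log-Harnack
inequality \cite{BoGL01}, \cite[Theorem~1.1]{FYW10}, whose standard proof we
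include.

\begin{lemma}\label{lem:harnack}
For $0\leq\psi\in C_c^\infty(M)$, $t>0$ and $x\in M$,
\[
 P_t\psi(x)\leq\log P_t(e^\psi)(p)+\frac{r(x)^2}{4t}.
\]
\end{lemma}

\begin{proof}
The functions $v_s=\log P_{t-s}(e^\psi)$, $0\leq s\leq t$, satisfy
$(\partial_s+\Delta)v_s=-|\nabla v_s|^2$. Because $e^\psi-1$ is nonnegative
with compact support, $v_s$, $\nabla v_s$ and $\Delta v_s$ are uniformly
bounded. Let $\gamma:[0,t]\to M$ be a minimizing geodesic from $p$ to $x$ of
constant speed $r(x)/t$. By \eqref{eq:gradient}, at the point $\gamma(s)$,
\begin{align*}
 \frac d{ds}\bigl[(P_sv_s)(\gamma(s))\bigr]
 &=-P_s|\nabla v_s|^2+\langle\nabla P_sv_s,\dot\gamma\rangle\\
 &\leq-|\nabla P_sv_s|^2+|\nabla P_sv_s|\,|\dot\gamma|
 \leq\frac{|\dot\gamma|^2}4=\frac{r(x)^2}{4t^2}.
\end{align*}
Integrate over $0<s<t$.
\end{proof}

To pass to unbounded functions, we compare with the Euclidean solution
\[
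 h_T(x,s)=\Bigl(1-\frac sT\Bigr)^{-n}\exp\frac{r(x)^2}{4(T-s)},
 \qquad0\leq s<T.
\]

\begin{lemma}\label{lem:comparison}
Let $w$ be continuous on $M\times[0,T)$ and bounded above by a polynomial in
$r$. Suppose that $w$ is smooth with $(\partial_s-\Delta)w\leq0$ for $s>0$. If
$c>0$ and $w\leq ch_T$ at $s=0$, then $w\leq ch_T$ on $M\times[0,T)$.
\end{lemma}

\begin{proof}
If not, then $w-ch_T-\varepsilon s$ takes a positive value on $M\times[0,T']$
for some $\varepsilon>0$ and $T'<T$. It tends uniformly to $-\infty$ as
$r\to\infty$, so it attains its maximum there at a point $(x_0,s_0)$, and
$s_0>0$. Define $\tilde h\geq h_T$ near this point by replacing $r^2$ with the
function $\rho$ of \eqref{eq:barrier}. Then $w-c\tilde h-\varepsilon s$ has a
local maximum at $(x_0,s_0)$. Since $|\nabla\rho|^2=4\rho$,
\[
 (\partial_s-\Delta)\tilde h=\frac{4n-\Delta\rho}{4(T-s)}\,\tilde h.
\]
Therefore, at $(x_0,s_0)$,
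\[
 0\leq(\partial_s-\Delta)(w-c\tilde h-\varepsilon s)
 \leq\frac{c\,\eta\,h_T(x_0,s_0)}{4(T-s_0)}-\varepsilon,
\]
which is false for small $\eta$.
\end{proof}

\begin{proposition}\label{prop:heat}
For $0<s<T$,
\begin{equation}\label{eq:moment}
 P_s\bigl(e^{r^2/4T}\bigr)(p)\leq(1-s/T)^{-n}.
\end{equation}
If $u\geq0$ is a smooth subharmonic function of polynomial growth, then
\begin{equation}\label{eq:subharmonic}
 e^{u(x)}\leq e^{r(x)^2/4t}\,P_t(e^u)(p),\qquad x\in M,\ t>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(M)$ satisfy $0\leq\psi\leq e^{r^2/4T}$.
Lemma~\ref{lem:comparison}, with $w=P_s\psi$ and $c=1$, gives
$P_s\psi(p)\leq h_T(p,s)=(1-s/T)^{-n}$. The supremum over $\psi$ is
\eqref{eq:moment}.

For \eqref{eq:subharmonic}, fix $T>t$ and $c>0$. Outside a compact set,
$u\leq ch_T(\cdot,0)$. Multiplying $u$ by a cutoff, we obtain
$\psi\in C_c^\infty(M)$ with $0\leq\psi\leq u$ and
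$u-\psi\leq ch_T(\cdot,0)$. Lemma~\ref{lem:comparison} applies to
$w=u-P_s\psi$. Together with Lemma~\ref{lem:harnack}, it shows that
\[
 u(x)\leq P_t\psi(x)+ch_T(x,t)
 \leq\log P_t(e^u)(p)+\frac{r(x)^2}{4t}+ch_T(x,t).
\]
Let $c\to0$ and exponentiate.
\end{proof}

\section{A Trace Estimate for Holomorphic Functions}

For a holomorphic function $f$ of polynomial growth, set
\[
 \|f\|_t^2=P_t(|f|^2)(p),\qquad t>0.
\]
We have
$(1+r)^{2d}\leq(1+t)^d(1+r/\sqrt t)^{2d}\leq C(d)(1+t)^de^{r^2/8t}$. So
\eqref{eq:moment}, with $s=t$ and $T=2t$, gives
\begin{equation}\label{eq:growth}
 \|f\|_t^2\leq C(f,d,n)(1+t)^d,\qquad f\in\OO_d(M),\ t>0.
\end{equation}
In particular $\|f\|_t$ is finite. As the heat kernel is positive, each
$\|\cdot\|_t$ is the norm of a Hermitian inner product.

\begin{proposition}\label{prop:trace}
Let $e_1,\dots,e_N$ be holomorphic functions of polynomial growth that are
orthonormal for $\|\cdot\|_t$. Then, for $0<q<1$,
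\begin{equation}\label{eq:trace}
 \sum_{j=1}^N\|e_j\|_{qt}^2\leq(1-q)^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be holomorphic of polynomial growth. The function $u=\log(1+|f|^2)$ is
plurisubharmonic, hence subharmonic because $g$ is K\"ahler. By
\eqref{eq:subharmonic},
\[
 1+|f(x)|^2\leq e^{r(x)^2/4t}\bigl(1+\|f\|_t^2\bigr).
\]
Replacing $f$ by $\lambda f$, dividing by $\lambda^2$ and letting
$\lambda\to\infty$ proves \eqref{eq:intro-pointwise}.

Put $K=\sum_j|e_j|^2$ and fix $x$. The function
$f=\sum_j\overline{e_j(x)}\,e_j$ has $f(x)=\|f\|_t^2=K(x)$, so
\eqref{eq:intro-pointwise} yields $K(x)\leq e^{r(x)^2/4t}$. Now
\eqref{eq:moment} gives
\[
 \sum_{j=1}^N\|e_j\|_{qt}^2=P_{qt}K(p)
 \leq P_{qt}\bigl(e^{r^2/4t}\bigr)(p)\leq(1-q)^{-n}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

It costs nothing to let each function have its own growth order.

\begin{proposition}\label{prop:series}
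If $f_1,\dots,f_N$ are linearly independent and $f_j\in\OO_{d_j}(M)$, then
\begin{equation}\label{eq:series}
 \sum_{j=1}^Nq^{d_j}\leq(1-q)^{-n},\qquad0<q<1.
\end{equation}
\end{proposition}

\begin{proof}
Let $V_j$ be the span of $f_1,\dots,f_{j-1}$, with $V_1=\{0\}$, and define
\[
 \delta_j(t)=\min_{v\in V_j}\|f_j-v\|_t^2>0.
\]
The Gram--Schmidt process for $\|\cdot\|_t$ produces orthonormal functions
$e_j=(f_j-v_j)/\sqrt{\delta_j(t)}$ with $v_j\in V_j$. By the definition of
$\delta_j(qt)$, we have $\|e_j\|_{qt}^2\geq\delta_j(qt)/\delta_j(t)$. Hence
\eqref{eq:trace} implies
\[
 \sum_{j=1}^N\frac{\delta_j(qt)}{\delta_j(t)}\leq(1-q)^{-n}
 \qquad\text{for all }t>0.
\]
Average this over $t=q^{-1},q^{-2},\dots,q^{-k}$. For each $j$, the arithmetic
mean of the $k$ ratios is at least their geometric mean, which telescopes.
Thus
\[
 \sum_{j=1}^N\biggl(\frac{\delta_j(1)}{\delta_j(q^{-k})}\biggr)^{1/k}
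 \leq(1-q)^{-n}.
\]
By \eqref{eq:growth},
$\delta_j(q^{-k})\leq\|f_j\|_{q^{-k}}^2\leq C_jq^{-kd_j}$ with $C_j$
independent of $k$. So the $j$th term is at least
$(\delta_j(1)/C_j)^{1/k}q^{d_j}$, and \eqref{eq:series} follows as
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\OO_d(M)$ contains $N$ linearly independent functions, then
$N\leq q^{-d}(1-q)^{-n}$ for all $0<q<1$ by \eqref{eq:series}. For $d=0$, let
$q\to0$ to get $N\leq1$. For $d>0$, take $q=d/(n+d)$ to get
\[
 N\leq\Bigl(1+\frac nd\Bigr)^d\Bigl(1+\frac dn\Bigr)^n
 \leq e^n\Bigl(1+\frac dn\Bigr)^n.
\]
This proves both that $\OO_d(M)$ is finite-dimensional and that
\eqref{eq:main} holds. The last assertion follows because $1+d\leq2d$ for
$d\geq1$.
\end{proof}

\section{Examples and Scope}

\begin{example}[The Euclidean model]
On $\C^n$ with $p=0$, the monomials are orthogonal at every time and
$\|z^\alpha\|_t^2=\alpha!\,(4t)^{|\alpha|}$. Moreover,
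\[
 \sum_\alpha\frac{|z^\alpha|^2}{\|z^\alpha\|_t^2}=e^{|z|^2/4t},\qquad
 \sum_\alpha\frac{\|z^\alpha\|_{qt}^2}{\|z^\alpha\|_t^2}
 =\sum_\alpha q^{|\alpha|}=(1-q)^{-n}.
\]
Therefore \eqref{eq:intro-pointwise}, \eqref{eq:trace} and \eqref{eq:series}
are all sharp.
\end{example}

\begin{example}[Small growth orders]
Apply \eqref{eq:series} to a basis of $\OO_d(M)$ with $f_1=1$ and $d_1=0$.
This gives
\[
 \dim_\C\OO_d(M)-1\leq q^{-d}\bigl((1-q)^{-n}-1\bigr).
\]
Letting $q\to0$ recovers the known facts that $\OO_d(M)=\C$ for $d<1$ and that
$\dim_\C\OO_1(M)\leq n+1$. With Theorem~\ref{thm:main}, it follows that
$\dim_\C(\OO_d(M)/\C)\leq(2e)^nd^n$ for all $d>0$. This is the form of Liu's
question discussed in \cite[Section~6]{HW26}.
\end{example}

Inequality \eqref{eq:series} compares $M$ with $\C^n$ at the level of
generating functions of growth orders. We do not obtain the termwise comparison
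$\dim_\C\OO_d(M)\leq\dim_\C\OO_d(\C^n)$ under $\Ric_g\geq0$, and we do not
claim that the factor $e^n$ in \eqref{eq:main} is optimal.

\begin{thebibliography}{99}

\bibitem{BaGL14}
D.~Bakry, I.~Gentil and M.~Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators},
Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{Bargmann61}
V.~Bargmann,
\emph{On a Hilbert space of analytic functions and an associated integral
transform}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{BoGL01}
S.~G. Bobkov, I.~Gentil and M.~Ledoux,
\emph{Hypercontractivity of Hamilton--Jacobi equations},
J. Math. Pures Appl. \textbf{80} (2001), 669--696.

\bibitem{Calabi58}
E.~Calabi,
\emph{An extension of E.~Hopf's maximum principle with an application to
Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{CFYZ06}
B.-L. Chen, X.-Y. Fu, L.~Yin and X.-P. Zhu,
\emph{Sharp dimension estimates of holomorphic functions and rigidity},
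Trans. Amer. Math. Soc. \textbf{358} (2006), 1435--1454.

\bibitem{CM97}
T.~H. Colding and W.~P. Minicozzi II,
\emph{Harmonic functions on manifolds},
Ann. of Math. \textbf{146} (1997), 725--747.

\bibitem{CM98}
T.~H. Colding and W.~P. Minicozzi II,
\emph{Weyl type bounds for harmonic functions},
Invent. Math. \textbf{131} (1998), 257--298.

\bibitem{DGo09}
B.~K. Driver and M.~Gordina,
\emph{Integrated Harnack inequalities on Lie groups},
J. Differential Geom. \textbf{83} (2009), 501--550; arXiv:0711.4392.

\bibitem{DGr97}
B.~K. Driver and L.~Gross,
\emph{Hilbert spaces of holomorphic functions on complex Lie groups},
in New Trends in Stochastic Analysis, World Scientific, 1997, 76--106.

\bibitem{Grigoryan09}
A.~Grigor'yan,
\emph{Heat Kernel and Analysis on Manifolds},
AMS/IP Stud. Adv. Math. 47, Amer. Math. Soc., 2009.

\bibitem{HC12}
B.~C. Hall and M.~Cecil,
\emph{Dimension-independent estimates for heat operators and harmonic
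functions}, arXiv:1208.4614.

\bibitem{Li97}
P.~Li,
\emph{Harmonic sections of polynomial growth},
Math. Res. Lett. \textbf{4} (1997), 35--44.

\bibitem{Liu16}
G.~Liu,
\emph{Three-circle theorem and dimension estimate for holomorphic functions on
K\"ahler manifolds}, Duke Math. J. \textbf{165} (2016), 2899--2919.

\bibitem{Liu21}
G.~Liu,
\emph{Dimension estimate of polynomial growth holomorphic functions},
Peking Math. J. \textbf{4} (2021), 187--202.

\bibitem{Ni04}
L.~Ni,
\emph{A monotonicity formula on complete K\"ahler manifolds with nonnegative
bisectional curvature}, J. Amer. Math. Soc. \textbf{17} (2004), 909--946.

\bibitem{FYW97}
F.-Y. Wang,
\emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds},
Probab. Theory Related Fields \textbf{109} (1997), 417--424.

\bibitem{FYW10}
F.-Y. Wang,
\emph{Harnack inequalities on manifolds with boundary and applications},
J. Math. Pures Appl. \textbf{94} (2010), 304--321; arXiv:0908.2888.

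\bibitem{HW26}
H.~Wang,
\emph{A dimension estimate for polynomial growth holomorphic functions},
arXiv:2610.16174 (2026).

\end{thebibliography}

\end{document}
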